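\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newcommand{\SM}{{\rm SM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\Ord}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf Extracting absolute Higgs boson couplings\\[.3em]
from LHC data for an arbitrary Higgs sector}

\vspace{0.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On-shell Higgs rates fix the Higgs couplings only up to a common
factor. This factor is usually bounded either by assuming
$\kappa_W\le 1$, which holds for doublets and singlets, or by off-shell
measurements, which additional light scalars can invalidate. We show
that the rate for same-sign $W$ pairs with one longitudinal and one
transverse boson needs neither restriction. At tree level it bounds
$\kappa_W$, and with it the total width and all observed couplings, for
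any number of scalars with any weak isospins, masses and decay modes.
For scattering near $90^\circ$ at high energy the bound becomes
$\kappa_W^2\le 4\sqrt{R}-3$, where $R$ is the rate in units of the
Standard Model prediction. This bound can be saturated, and for $R=1$
it turns $\kappa_W\le1$ into a measured statement. The energy
dependence of the same rate determines $\kappa_W$ itself in principle.
Our results are analytic, and no fit to data is attempted.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Higgs boson $h$ at 125~GeV has been observed at the LHC in many
production and decay channels. Their rates do not fix the absolute size
of its couplings. If all couplings are multiplied by $\kappa>1$, and
undetected decays raise the total width $\Gamma$ to $\kappa^4$ times
its Standard Model (SM) value of 4.1~MeV, no on-shell rate changes.

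D\"uhrssen, Heinemeyer, Logan, Rainwater, Weiglein and
Zeppenfeld~\cite{Duhrssen} removed this flat direction by requiring
that the $hWW$ and $hZZ$ couplings, in SM units, obey
$\kappa_{W,Z}\le1$. Their prescription is still in use~\cite{CMScomb}.
It is justified for doublets and singlets, but fails for larger
multiplets~\cite{GM,septet}, whose doubly charged scalars permit
$\kappa_W>1$~\cite{sumrule}. Limits for such models depend on the
representations chosen, or on the mass and decays of the doubly charged
state~\cite{DL,LR}. Limits from electroweak precision data~\cite{EWPO}
depend on what else runs in the loops.

A second strategy uses off-shell production, $gg\to
h^*\to ZZ$~\cite{offshell}, which now measures $\Gamma$ to about
$50\%$~\cite{widthexp}. Campbell and Ellis~\cite{CE} extended it to
weak boson fusion and identified $W^+W^+$ scattering as the best
channel there. Theirs is the work closest to ours; it takes $h$ to be
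the only scalar exchanged. Logan~\cite{Logan} pointed out that a light
neutral scalar can cancel the off-shell signal in gluon fusion, and
that light charged scalars likewise cancel the growth with energy on
which the weak boson fusion limits rest. Stylianou and
Weiglein~\cite{SW} recently found that, once search limits are imposed,
the gluon fusion bound weakens by at most a factor of about two in
several scenarios with one extra scalar. Diphoton
interference~\cite{DixonLi,ggexp} avoids this model dependence but is
limited by the mass resolution; CMS obtains $\Gamma<92$~MeV.

Here we show that one part of the same-sign cross section cannot be
hidden by any Higgs sector. If one $W$ is longitudinal and the other
transverse, charged scalars drop out, and each neutral scalar adds a
positive term to a single function of a spacelike momentum transfer.
This gives an upper limit on $\kappa_W$ for the complete leading-order
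process with arbitrary cuts. For central scattering at high energy all
scalars also interfere constructively with the gauge boson graphs. The
limit then takes a closed form, which reduces to the constraint of
Ref.~\cite{Duhrssen} when the SM rate is observed. No search limits and
no bounds on isospin or on the number of scalars are used.

Section~\ref{sec:channels} describes the channels. The bounds are
derived in Section~\ref{sec:bounds}. In Section~\ref{sec:septet} we use
a specific model to show that the closed form cannot be improved and to
revisit the scenario of Ref.~\cite{Logan}. We conclude in
Section~\ref{sec:summary}. Helicity amplitudes are computed in the
Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary of channels}
\label{sec:channels}

By a Higgs sector we mean any finite set of colorless scalar multiplets
coupled to the SM gauge bosons and fermions. The potential is
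arbitrary, and may violate $CP$, provided that it leaves
electromagnetism unbroken and reproduces the measured relation
$m\equiv M_W=M_Z\cos\theta_W$. In unitary gauge the scalar couplings to
$W$ pairs are
\begin{equation}
{\cal L}= gm\sum_i\kappa_i\,h_i\,W^+_\mu W^{-\mu}
+\frac{gm}{2}\sum_j\left(\eta_j\,H_j^{++}W^-_\mu W^{-\mu}
+{\rm h.c.}\right).
\end{equation}
The $h_i$ are the real neutral mass eigenstates, with masses $m_i\ge0$.
Hermiticity makes the $\kappa_i$ real. One of the $h_i$ is $h$, and we
call its coupling $\kappa_W\ge0$.

\subsection{On-shell $h$ production}

As in Ref.~\cite{Duhrssen}, we attribute the on-shell signals to a
single narrow resonance. Let $\mu_x$ be the signal strength for
production through the $hWW$ vertex followed by $h\to xx$. Then
$\mu_x=\kappa_W^2\kappa_x^2\,\Gamma^\SM/\Gamma$, so that
\begin{equation}
\label{eq:onshell}
\frac{\Gamma}{\Gamma^\SM}=\frac{\kappa_W^4}{\mu_W}\;,\qquad
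\kappa_x^2=\kappa_W^2\,\frac{\mu_x}{\mu_W}\;,\qquad
\kappa_W^2\ge\sum_{x\ \rm observed}\mu_x\,{\rm BR}^\SM_x\;.
\end{equation}
The inequality states that the observed branching ratios add up to at
most one. The ratios $\kappa_g/\kappa_W$ and $\kappa_t/\kappa_W$ follow
by comparing production modes. An upper limit on $\kappa_W$ is
therefore the only missing input.

\subsection{$qq\to qq\,W^\pm_LW^\pm_T$}
\label{subsec:LT}

Consider $q(k_1)\,q(k_2)\to q'(k_1')\,q'(k_2')\,W^+(p_3)\,W^+(p_4)$ at
order $g^4$, with massless quarks. Antiquarks and $W^-W^-$ are treated
in the same way. We work in the standard weak boson fusion
approximation~\cite{JOZ}, which omits annihilation graphs and
identical-quark interference but keeps all graphs with $W$ emission
from the quark lines. The final $W$ bosons are on shell and their decay
angles are integrated over. Define
\begin{equation}
q_i=k_i-k_i'\;,\quad s=(p_3+p_4)^2\;,\quad
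t=(q_1-p_3)^2\;,\quad u=(q_1-p_4)^2\;.
\end{equation}
Both $t$ and $u$ are negative in every event. Indeed,
$\Delta=k_1-k_1'-p_3=k_2'+p_4-k_2$ satisfies
$\Delta\cdot k_1<0<\Delta\cdot k_2$, which is possible only for a
spacelike vector, and the same holds with $3\leftrightarrow4$.

Each quark line must give up one unit of charge. Suppose first that the
scalars do not couple to light quarks. An internal scalar must then
join two bosonic vertices, which requires both final $W$ bosons to be
attached away from the quark lines. Each line thus emits a single
virtual $W^+$. The scalar is either neutral and exchanged in the $t$ or
$u$ channel, or doubly charged and exchanged in the $s$ channel. Let
$J_i$ be the conserved quark currents, including their couplings and
$W$ propagators. The complete amplitude is
\begin{equation}
\label{eq:full}
\M=B+F(t)\,a+F(u)\,b
+g^2m^2\,G(s)\,(J_1\!\cdot\! J_2)(\eps_3^*\!\cdot\!\eps_4^*)\;,
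\end{equation}
where
\begin{equation}
a=g^2m^2(J_1\!\cdot\!\eps_3^*)(J_2\!\cdot\!\eps_4^*)\;,\qquad
b=g^2m^2(J_1\!\cdot\!\eps_4^*)(J_2\!\cdot\!\eps_3^*)\;.
\end{equation}
Here $B$ is the sum of the graphs without scalars, which is the same in
all models, and $G(s)$ contains the doubly charged propagators with
whatever widths they have. The neutral scalars enter through
\begin{equation}
\label{eq:F}
F(t)=\sum_i\frac{\kappa_i^2}{m_i^2-t}\;\ge\;\kappa_W^2\,D(t)\;,
\qquad D(t)\equiv\frac{1}{m_h^2-t}\;.
\end{equation}

We define polarizations in the $WW$ rest frame~\cite{BMP}, as do the
existing measurements~\cite{CMSpol,ATLASpol}. In this frame
$\eps_3^*\cdot\eps_4^*=0$ whenever one boson is longitudinal and the
other transverse, because a spin-zero state cannot decay into such a
pair. The last term of Eq.~(\ref{eq:full}) is therefore absent from the
mixed cross section $\sigma_{LT}$, even on top of a resonance.

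Yukawa couplings to light quarks can only increase $\sigma_{LT}$. A
branch of a tree graph that leaves a quark line without reaching the
other line is either a single $W$ or a $W^+W^+$ pair, and the latter is
forbidden by charge conservation. Each quark line thus has at most one
scalar vertex. Graphs with such a vertex flip the chirality of that
line and do not interfere with Eq.~(\ref{eq:full}), in which both lines
are left-handed. We may omit them when deriving lower bounds on
$\sigma_{LT}$.

\subsection{Other channels}

The channels used in earlier work lack one or the other of these
properties. In $gg\to ZZ$ the scalar propagators are timelike and
multiply products of top and $Z$ couplings, so their signs are not
fixed. In $W_L^+W_L^+$ production the term $G(s)$ is present, and for
light scalars it cancels the growth with energy by virtue of the sum
rule $\sum_i\kappa_i^2-\sum_j|\eta_j|^2=1$~\cite{sumrule}. We make no
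use of these channels.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model assumptions and bounds}
\label{sec:bounds}

The only property of the Higgs sector needed for our bounds is the
inequality in Eq.~(\ref{eq:F}). We first turn it into a limit on
$\kappa_W$ without any kinematic approximation, and then evaluate this
limit at high energy.

\subsection{Bounding procedure}
\label{subsec:procedure}

Take any event selection with a finite, nonzero cross section. At fixed
$t$ and $u$, let $\|\M\|^2$ denote $|\M|^2$ summed over flavors and the
four mixed final helicities, and integrated over the remaining
variables with the parton densities and the acceptance. All weights are
non-negative, so this norm comes from a scalar product, and
\begin{equation}
\sigma_{LT}=\int dt\,du\;\|B+F(t)\,a+F(u)\,b\|^2\;.
\end{equation}
For $K\ge0$ define
\begin{equation}
\label{eq:Sigma}
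\Sigma(K)=\int dt\,du\;
\min_{F_1\ge KD(t),\;F_2\ge KD(u)}\|B+F_1a+F_2b\|^2\;.
\end{equation}
The integrand is the minimum of a quadratic polynomial over a quadrant.
Its six coefficients are the scalar products of $B$, $a$ and $b$, so
$\Sigma$ involves SM quantities only. It is non-decreasing, since the
quadrant shrinks as $K$ grows. By Eq.~(\ref{eq:F}), {\em every Higgs
sector satisfies}
\begin{equation}
\label{eq:exact}
\sigma_{LT}\ge\Sigma(\kappa_W^2)\;.
\end{equation}

For this to limit $\kappa_W$, $\Sigma$ must grow without bound. Put
\begin{equation}
n(t,u)=\min_{F_1\ge D(t),\;F_2\ge D(u)}\|F_1a+F_2b\|\;,
\end{equation}
and let $\sigma_2=\int dt\,du\,n^2$ and
$\sigma_0=\int dt\,du\,\|B\|^2$. On the quadrant in
Eq.~(\ref{eq:Sigma}) we have $Kn\le\|B+F_1a+F_2b\|+\|B\|$. Minkowski's
inequality then gives
\begin{equation}
\sqrt{\Sigma(K)}\ge K\sqrt{\sigma_2}-\sqrt{\sigma_0}\;.
\end{equation}
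It remains to check that $\sigma_2>0$. Take boson 4 longitudinal and
view $a$ and $b$ as vectors in the transverse polarization plane of
boson 3. Their determinant is proportional to
\begin{equation}
(J_1\!\cdot\!\eps_4)\,(J_2\!\cdot\!\eps_4)\;
\vec p_3\cdot(\vec J_1\times\vec J_2)\;.
\end{equation}
Each factor is analytic in the momenta. None vanishes identically, as
one sees by rotating the two currents independently about $\vec q_1$.
Hence $a$ and $b$ are linearly independent almost everywhere, $n>0$ for
almost all accepted $(t,u)$, and $\sigma_2>0$.

Any upper limit on $\sigma_{LT}$ therefore gives a finite upper limit
on $\kappa_W$ that is common to all Higgs sectors. By
Eq.~(\ref{eq:onshell}) it bounds the total width and all observed
couplings as well.

\subsection{General Higgs sector bound for central scattering}
\label{subsec:central}

Let $\theta$ be the angle between $\vec q_1$ and $\vec p_3$ in the $WW$
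frame. We select events with
\begin{equation}
\label{eq:cuts}
s\ge s_0\;,\qquad |\cos\theta|\le c_0<1\;,\qquad -q_i^2\le Q_0^2\;,
\end{equation}
and with the energy fractions of the emitted bosons kept away from 0
and 1. We expand in $\delta=m/\sqrt{s_0}$ at fixed $c_0$, $Q_0/m$ and
$m_h/m$. The other scalars may lie below, inside or above the energy
range probed.

We will show that $R=\sigma_{LT}/\sigma_{LT}^\SM$ obeys
\begin{equation}
\label{eq:R}
R\ge\bigl[1-\Ord(\delta)\bigr]
\left\{1+(1-c_0^2)\left[\frac{\ell}{2}\,(\kappa_W^2-1)
+\frac{1}{16}\,(\kappa_W^2-1)^2\right]\right\},
\end{equation}
where $\ell={\rm artanh}(c_0)/c_0$ and {\em the error term does not
depend on the Higgs sector}. At leading power this is equivalent to
\begin{equation}
\label{eq:main}
\kappa_W^2\le1+4\left[\sqrt{\ell^2+\frac{R-1}{1-c_0^2}}-\ell\right]
\quad\stackrel{c_0\to0}{\longrightarrow}\quad 4\sqrt{R}-3\;.
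\end{equation}

We begin by separating the helicities of the virtual bosons. Since
$q_i\cdot J_i=0$, in the $WW$ frame we can write exactly
\begin{equation}
\label{eq:decomp}
J_i=\sum_{\lambda=0,\pm}C_i^\lambda\,\eps_i^\lambda\;,\qquad
\eps_i^0=\frac1m\left(|\vec q_i|,\;q_i^0\,\hat q_i\right),
\end{equation}
with the usual transverse vectors $\eps_i^\pm$. Rotating quark line $i$
about $\vec q_i$ by an angle $\phi_i$ leaves $s$, $t$, $u$, $q_i^2$ and
the phase space measure unchanged. Up to a spinor phase common to all
graphs, it multiplies $C_i^\lambda$ by $e^{-i\lambda\phi_i}$. Each pair
$(\lambda_1,\lambda_2)$ is thus a Fourier mode in $\phi_1,\phi_2$.

The quarks make angles of order $\delta$ with the rotation axis, so the
parton densities and flux depend on the $\phi_i$ only at relative order
$\delta$. We replace the weight by its minimum over the $\phi_i$, which
can only lower the cross section. The modes are then exactly
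orthogonal, and dropping any of them lowers the cross section further.
We keep the eight helicity-conserving modes, whose initial and final
helicities are each $(\lambda,0)$ or $(0,\lambda)$ with the same
$\lambda=\pm$.

Next we write the amplitude as
\begin{equation}
\label{eq:split}
B+F_1a+F_2b=\M^\SM+[F_1-D(t)]\,a+[F_2-D(u)]\,b\;.
\end{equation}
For the first term we use tree-level collinear factorization, that is,
the effective $W$ approximation~\cite{Dawson} as proved in
Refs.~\cite{Borel,Cuomo}. It states that in the region (\ref{eq:cuts})
\begin{equation}
\label{eq:EWA}
\M^\SM_{\lambda_3\lambda_4}=\sum_{\lambda_1,\lambda_2}
C_1^{\lambda_1}C_2^{\lambda_2}\,
\A^\SM(\lambda_1\lambda_2\to\lambda_3\lambda_4)
\end{equation}
up to terms of relative order $\delta$, where $\A$ is the on-shell
$W^+W^+\to W^+W^+$ amplitude. The splitting amplitudes are fixed by the
poles at $q_i^2=m^2$, where $\eps_i^0$ is the physical longitudinal
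vector. At leading power they are therefore the $C_i^\lambda$ of
Eq.~(\ref{eq:decomp}). Factorization is invoked for the SM only.

The terms $a$ and $b$ factorize exactly. Their modes are
$g^2m^2C_1^{\lambda_1}C_2^{\lambda_2}$ times
\begin{equation}
P_t=(\eps_1\!\cdot\!\eps_3^*)(\eps_2\!\cdot\!\eps_4^*)
\qquad{\rm and}\qquad
P_u=(\eps_1\!\cdot\!\eps_4^*)(\eps_2\!\cdot\!\eps_3^*)\;,
\end{equation}
respectively. These products differ from their on-shell values by
relative terms of order $\delta^2$, and are listed in
Table~\ref{tab:P}.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
$(\lambda_1,\lambda_2)$ & $m^2P_t$ & $m^2P_u$ \\ \hline
$(\lambda,0)$, $(0,\lambda)$ & $-tu/(2s)$ & $-tu/(2s)$ \\
$(-\lambda,0)$ & $t^2/(2s)$ & $-tu/(2s)$ \\
$(0,-\lambda)$ & $tu/(2s)$ & $-u^2/(2s)$ \\
$(0,0)$ & $t\sqrt{tu/(8m^2s)}$ & $-u\sqrt{tu/(8m^2s)}$ \\
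both transverse & $\Ord(m\sqrt s)$ & $\Ord(m\sqrt s)$ \\ \hline
\end{tabular}
\caption{\label{tab:P} Leading terms of the scalar exchange factors for
final helicities $(\lambda,0)$, up to an overall phase for each initial
state. The second, third and fourth rows enter the amplitude only
through $tF(t)-uF(u)$.}
\end{center}
\end{table}

The Appendix shows that the helicity-conserving SM amplitudes tend to
$g^2s/t$ and $g^2s/u$, while all other SM amplitudes with a mixed final
state vanish as $\delta\to0$. Adding the first row of
Table~\ref{tab:P}, and using $(tu/s)[D(t)+D(u)]\to1$, we find for the
modes we have kept
\begin{equation}
\label{eq:limit}
\begin{split}
\A(\lambda0\to\lambda0)&\to-g^2\left[\frac{s}{|t|}+\frac{X-1}{2}\right],\\
\A(0\lambda\to\lambda0)&\to-g^2\left[\frac{s}{|u|}+\frac{X-1}{2}\right],
\end{split}
\qquad\quad X=\frac{tu}{s}\,(F_1+F_2)\;,
\end{equation}
up to overall phases. The final state $(0,\lambda)$ follows by Bose
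symmetry. Because $s/|t|$ and $s/|u|$ exceed one, {\em every neutral
scalar increases the modulus of these amplitudes, whatever its mass.}

The same fact makes the error uniform. In the modes kept, $\M^\SM$,
$a/s$ and $b/s$ contain no unknown parameter, and each differs from its
limit by $\Ord(\delta)\|\M^\SM\|$ in norm. Positivity of $F_{1,2}$
gives $sF_{1,2}\le(s^2/tu)X$, and $s^2/tu$ is bounded in the region
(\ref{eq:cuts}). The total error in Eq.~(\ref{eq:split}) is therefore
at most $\Ord(\delta)(1+X)\|\M^\SM\|$. Both brackets in
Eq.~(\ref{eq:limit}) are at least $(1+X)/2$, so the relative error is
$\Ord(\delta)$ for all $F_{1,2}\ge0$.

Finally, on the quadrant of Eq.~(\ref{eq:Sigma}) we have
$X\ge K\,[1-\Ord(\delta^2)]$. With $c=\cos\theta$ and $x=K-1$, each
mixed initial state thus contributes at least its luminosity times
\begin{multline}
\int_{-c_0}^{c_0}dc\left[\left(\frac{2}{1-c}+\frac x2\right)^2
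+\left(\frac{2}{1+c}+\frac x2\right)^2\right]\\
=\frac{16\,c_0}{1-c_0^2}+8x\,{\rm artanh}\,c_0+c_0\,x^2\;.
\end{multline}
The SM cross section is given by the same expression at $x=0$. The
luminosities cancel in the ratio, and Eq.~(\ref{eq:R}) follows from
Eq.~(\ref{eq:exact}).

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|cccccc|}\hline
upper limit on $R$ & 1.0 & 1.1 & 1.2 & 1.5 & 2.0 & 3.0 \\ \hline
$\kappa_W\le$ & 1.00 & 1.11 & 1.21 & 1.44 & 1.73 & 2.12 \\
$\Gamma/{\rm MeV}\le$ & 4.1 & 6.3 & 8.8 & 18 & 36 & 82 \\ \hline
\end{tabular}
\caption{\label{tab:limits} Limits implied by Eqs.~(\ref{eq:main}) and
(\ref{eq:onshell}) for $c_0=1/2$ and SM on-shell rates, for which all
observed couplings share the limit on $\kappa_W$. The values of $R$ are
hypothetical inputs.}
\end{center}
\end{table}

Table~\ref{tab:limits} shows what a given limit on $R$ implies at
leading power. For $R=1$ one recovers $\kappa_W\le1$, now without the
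restriction to doublets and singlets. Excluding three times the SM rate
would give a width limit below the CMS diphoton result. A limit $R<1.2$
would match, for all Higgs sectors, the model-dependent off-shell limit
$\Gamma<2.5\,\Gamma^\SM$ used in Ref.~\cite{SW}.

\subsection{Dominant systematic uncertainties}

Power corrections affect Eq.~(\ref{eq:main}) but not
Eq.~(\ref{eq:exact}), so an experimental analysis should use the
latter. One may still ask whether the constructive interference
survives at LHC energies. For on-shell scattering at $90^\circ$ this
can be answered with all masses kept. Let $E$ and $p$ be the $W$ energy
and momentum, so that $t=u=-2p^2$, and define
\begin{equation}
\label{eq:U}
D_Z(t)=\frac{1}{M_Z^2-t}\;,\qquad
U(t)=\frac{\sin^2\theta_W}{-t}+\cos^2\theta_W\,D_Z(t)\;.
\end{equation}
With $\widehat F=F+4U-D_Z$, the amplitudes in the Appendix give a mixed
rate proportional to
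\begin{equation}
\label{eq:ninety}
p^4\widehat F^{\,2}+\bigl(E^2\widehat F-8m^2U\bigr)^2
+r\,m^2E^2\bigl(\widehat F-8U\bigr)^2\;.
\end{equation}
Here $r$ is the mean luminosity of the initial states $(\pm,\mp)$
divided by that of the four mixed initial states. Since $U\ge D_Z$, we
have $\widehat F\ge3U$, and half the derivative of
Eq.~(\ref{eq:ninety}) with respect to $F$ is
\begin{equation}
(p^4+E^4+rm^2E^2)\widehat F-8(1+r)m^2E^2U
\;\ge\;E^2U\left[6E^2-(14+5r)m^2\right].
\end{equation}
The rate therefore increases with every $\kappa_i^2$ once
$s>(28+10r)m^2/3$. For $r=2$ this means $\sqrt s>4M_W$. For the same
$r$, the slope $dR/d\kappa_W^2$ at the SM point is $0.39$ at
$\sqrt s=500$~GeV and $0.48$ at 1~TeV, compared with the asymptotic
value $1/2$. These numbers test the mass corrections, but not the
effects of the virtualities $q_i^2$.

Like $\kappa_W\le1$ itself, our bounds are tree-level statements. SM
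electroweak corrections lower the fiducial same-sign rate by about
$15\%$~\cite{ATLASpol} and must be included in the reference cross
section. Loops of strongly coupled new scalars are not covered.

On the experimental side, the polarization fractions should be taken
from the decay angles. Templates that assume the SM production
kinematics would be distorted by a doubly charged resonance. Lepton
cuts also induce interference between polarizations. ATLAS finds this
negligible in its signal region~\cite{ATLASpol}, but it has to be
checked for each selection.

\subsection{Additional constraints: energy dependence}
\label{subsec:energy}

Together with Eq.~(\ref{eq:onshell}), an upper limit confines
$\kappa_W$ to an interval. The same is true of the method of
Ref.~\cite{Duhrssen}. Differential data can in principle shrink this
interval to a point. In this subsection we assume that Yukawa couplings
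to light quarks are negligible.

At $t=u$ the differential cross section is
$\|B+F(t)(a+b)\|^2$, a known quadratic polynomial in the single number
$F(t)$. The second to fourth rows of Table~\ref{tab:P} cancel in $a+b$,
up to remainders which, like the last row, are of order $\delta$
relative to the first. By Eq.~(\ref{eq:limit}), the ratio of the
polynomial to its SM value tends to $[3+|t|F(t)]^2/16$. For small
enough $\delta$ its exact coefficients are thus all positive, and the
rate determines $F(t)\ge0$ uniquely.

The coupling $\kappa_W^2$ is the strength of the pole of $F$ at
$t=m_h^2$. Extracting couplings from $t$-channel poles is an idea of
Chew~\cite{Chew}. In our case positivity controls the extrapolation,
through a classical argument from the moment problem~\cite{Akhiezer}.
Suppose $F$ is known at $2k+1$ distinct points $t_j<0$. Let
$\omega(y)=\prod_j(y-t_j)$, and let $\chi$ be a real polynomial of
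degree at most $k$ with $\chi(m_h^2)=1$. Expand $\chi(y)^2/\omega(y)$
in partial fractions, set $y=m_i^2$ and sum with weights $\kappa_i^2$.
The result is
\begin{equation}
\label{eq:moments}
\omega(m_h^2)\sum_j\frac{\chi(t_j)^2}{\omega'(t_j)}\,F(t_j)
=\kappa_W^2+\sum_{h_i\ne h}\kappa_i^2\,\chi(m_i^2)^2\,
\frac{\omega(m_h^2)}{\omega(m_i^2)}\;\ge\;\kappa_W^2\;,
\end{equation}
because $\omega(y)>0$ for $y\ge0$. The left-hand side contains only
measured quantities, and its minimum over $\chi$ is always an upper
limit on $\kappa_W^2$.

If the other neutral scalars have at most $k$ distinct masses, none
equal to $m_h$, one can choose $\chi$ to vanish at all their $m_i^2$.
The minimum then {\em equals} $\kappa_W^2$, without these masses being
known in advance. Equation~(\ref{eq:onshell}) then gives the total
width, the observed couplings and the undetected branching ratio. The
coefficients in Eq.~(\ref{eq:moments}) alternate in sign and amplify
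errors, so we do not expect this last step to be practical at the LHC.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higgs couplings within the septet model}
\label{sec:septet}

As an example we take one doublet and one septet, with isospin $T=3$
and hypercharge $Y=2$~\cite{septet}. A multiplet whose canonically
normalized real neutral field has expectation value $v_a$ contributes
$2[T(T+1)-Y^2]\,v_a^2$ to $v^2=4m^2/g^2$. Here $v^2=v_2^2+16v_7^2$,
where the index is the dimension of the multiplet, and
$M_W=M_Z\cos\theta_W$ for any $v_7$. A $CP$-even state along the unit
vector $(e_2,e_7)$ has couplings
\begin{equation}
\kappa_W=\kappa_Z=\frac{e_2v_2+16\,e_7v_7}{v}\;,\qquad
\kappa_f=\frac{e_2\,v}{v_2}\;.
\end{equation}
Terms $\lambda_{ab}(|\Phi_a|^2-v_a^2/2)(|\Phi_b|^2-v_b^2/2)$ in the
potential shift the $CP$-even mass matrix by an arbitrary symmetric
matrix. The direction of $h$ and the mass of its partner $H$ can
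therefore be chosen freely. We use two choices to test the bound, and
do not ask whether they pass other experimental constraints.

First let $h$ point along $(v_2,16v_7)$. Then $H$ does not couple to
$W$ pairs, and $\kappa_W^2=1+240\,v_7^2/v^2$ takes any value in
$[1,16)$. Now $F=\kappa_W^2D$ exactly, and
$tF(t)-uF(u)=\Ord(\delta^2)$. By Table~\ref{tab:P}, all modes dropped
in Section~\ref{subsec:central} vanish as $\delta\to0$, so
Eq.~(\ref{eq:main}) is an equality. In this range no stronger limit on
$\kappa_W$ can be deduced from $R$.

Next let $h$ point along $(v_2,v_7)$. Its tree-level couplings are then
all equal to $\kappa=v/\sqrt{v_2^2+v_7^2}$, as required on the flat
direction. The orthogonal state has
\begin{equation}
\kappa_f^H\kappa_Z^H=1-\kappa^2\;,\qquad
(\kappa_W^H)^2=\frac{(\kappa^2-1)(16-\kappa^2)}{\kappa^2}\;.
\end{equation}
If $H$ is light, the first relation restores the SM amplitude for
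$gg\to ZZ$ at high mass. This is the hiding mechanism of
Ref.~\cite{Logan}. In our channel the same state adds to the signal,
since
\begin{equation}
X\to\kappa^2+(\kappa_W^H)^2=17-\frac{16}{\kappa^2}\;.
\end{equation}
For a doubled width, $\kappa^4=2$, and $c_0=1/2$, exchange of $h$ alone
gives $R=1.18$. Including the light $H$ gives $R=4.0$. The scalar that
conceals the enhanced width in gluon fusion thus makes the deviation in
$W_L^\pm W_T^\pm$ production much larger.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and outlook}
\label{sec:summary}

Absolute Higgs couplings can be extracted from LHC rates without
assuming that the Higgs sector consists of doublets and singlets, and
without assuming that additional scalars are heavy or detectable. At
tree level the $W_L^\pm W_T^\pm jj$ cross section obeys
Eq.~(\ref{eq:exact}) in every Higgs sector, and this always yields a
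finite limit on $\kappa_W$ and on the total width. For central
scattering at high energy the limit is Eq.~(\ref{eq:main}). It is
saturated in the septet model and equals $\kappa_W\le1$ for the SM
rate.

We have not derived a numerical limit from present data. ATLAS has
measured a fiducial cross section of $0.88\pm0.30$~fb for same-sign
pairs with at least one longitudinal boson, against a prediction of
$1.18\pm0.29$~fb~\cite{ATLASpol}. That sample includes low masses and
forward angles, so it must not be inserted into Eq.~(\ref{eq:main}).
Using it requires a numerical evaluation of Eq.~(\ref{eq:Sigma}) with
the experimental cuts. The central region contains only a fraction of
these events, and the accuracy attainable there at high luminosity
calls for a detector-level study. Theories with additional gauge bosons
modify the term $B$ in Eq.~(\ref{eq:full}) and need a separate
analysis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
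\begin{appendix}
\section*{Appendix: helicity amplitudes}

We set $m=1$, so that $E^2=p^2+1$, and write $c=\cos\theta$ and
$\hat n=(\sin\theta,0,c)$. The on-shell momenta are
$p_{1,2}=(E,\pm p\hat z)$ and $p_{3,4}=(E,\pm p\hat n)$, with
$t=-2p^2(1-c)$ and $u=-2p^2(1+c)$. We use real polarization vectors.
The longitudinal ones are $(p,\pm E\hat z)$ and $(p,\pm E\hat n)$. The
normal one ($\perp$) is $\hat y$ for all bosons. The in-plane one
($\parallel$) is $\hat x$ for the initial and $(c,0,-\sin\theta)$ for
the final bosons.

For $\eps_3\cdot\eps_4=0$, photon and $Z$ exchange, the quartic vertex
and scalar exchange add up to
\begin{equation}
\label{eq:Aon}
\A/g^2=-N_t\,U(t)-N_u\,U(u)-P_t-P_u+F(t)P_t+F(u)P_u\;,
\end{equation}
where $N_t=j_{13}\cdot j_{24}$, $N_u=j_{14}\cdot j_{23}$ and
\begin{equation}
j_{ab}=-(\eps_a\!\cdot\!\eps_b)(p_a+p_b)
+2(\eps_a\!\cdot\! p_b)\,\eps_b+2(\eps_b\!\cdot\! p_a)\,\eps_a\;.
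\end{equation}
For ${\perp}L\to{\perp}L$ one finds
\begin{align}
P_t&=t/2+c\;, & N_t&=-t\,[p^2(3+c)+c]+8p^2+4c\;,\nonumber\\
P_u&=0\;, & N_u&=2uE^2(1+c)\;,
\end{align}
and for ${\parallel}L\to{\parallel}L$
\begin{align}
P_t&=c\,(t/2+c)\;, &
N_t&=-t\,[p^2(2+3c-c^2)+2c-c^2]+8p^2+4c^2\;,\nonumber\\
P_u&=-E^2(1-c^2)\;, & N_u&=uE^2(1+c)^2-4(1-c^2)\;.
\end{align}
The relation $M_Z\cos\theta_W=1$ implies $-t\,U(t)=1-D_Z(t)$. When this
is inserted, the terms growing like $p^2$ cancel among the gauge boson
graphs, and
\begin{align}
\A_\perp/g^2={}&2-(8p^2+4c)\,U(t)+[p^2(3+c)+c]\,D_Z(t)\nonumber\\
&-2E^2(1+c)\,D_Z(u)+(t/2+c)\,F(t)\;,\label{eq:Aperp}\\[.4em]
\A_\parallel/g^2={}&2-(8p^2+4c^2)\,U(t)
+[p^2(2+3c-c^2)+2c-c^2]\,D_Z(t)\nonumber\\
&+4(1-c^2)\,U(u)-E^2(1+c)^2D_Z(u)\nonumber\\
&+c\,(t/2+c)\,F(t)-E^2(1-c^2)\,F(u)\;.\label{eq:Apar}
\end{align}
Amplitudes with an odd number of $\perp$ vectors vanish. The
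helicity-conserving amplitude is therefore $(\A_\perp+\A_\parallel)/2$,
and the helicity-flip amplitude is $(\A_\perp-\A_\parallel)/2$ up to a
phase.

At large $p$ and fixed angle, the terms without $F$ in
Eqs.~(\ref{eq:Aperp}) and (\ref{eq:Apar}) tend to
\begin{equation}
1-\frac{5-c}{2(1-c)}\qquad{\rm and}\qquad
2-\frac{6-3c+c^2}{2(1-c)}-\frac{1+c}{2}\;.
\end{equation}
Both equal $\frac12-\frac{2}{1-c}\simeq\frac12+\frac st$. The half sum
and half difference of the coefficients of $F$ give the entries for
$(\pm\lambda,0)$ in Table~\ref{tab:P}, and those for $(0,\pm\lambda)$
follow from $t\leftrightarrow u$. For $LL\to{\parallel}L$ one has
$P_t\simeq-\frac12tE\sin\theta$ and $P_u\simeq\frac12uE\sin\theta$,
which gives the fourth row after division by $\sqrt2$. The last row
contains only one longitudinal vector.

In the SM, where $F=D$, the helicity-conserving amplitude thus tends to
$g^2s/t$ and the flip amplitude to zero. The SM amplitudes $LL\to LT$
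and $TT\to LT$ are of order $m/\sqrt s$ by the equivalence theorem,
since an odd number of Goldstone legs requires an insertion of $v$.

At $c=0$ we use $1=D_Z+2p^2U$. For ${\perp}{\parallel}\to{\perp}L$ one
has $P_t=-E$, $P_u=0$, $N_t=-2E(p^2+2)$ and $N_u=4Ep^2$. Together with
Eqs.~(\ref{eq:Aperp}) and (\ref{eq:Apar}) this gives exactly
\begin{equation}
\begin{split}
&\A_\perp=-g^2p^2\widehat F\;,\qquad
\A_\parallel=-g^2\bigl(E^2\widehat F-8U\bigr)\;,\\
&\A({\perp}{\parallel}\to{\perp}L)=-g^2E\bigl(\widehat F-8U\bigr)\;.
\end{split}
\end{equation}
The reflection $z\to-z$ exchanges the initial bosons and reverses the
final in-plane vector. It shows that the initial states $LL$,
${\parallel}{\parallel}$ and ${\perp}{\perp}$ cannot produce
${\parallel}L$. It also shows that ${\parallel}{\perp}$ and
${\perp}{\parallel}$ produce ${\perp}L$ with equal amplitudes, so that
only the transverse helicities $(\pm,\mp)$ contribute. Summed over the
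mixed final states, the four mixed initial states give
$4(\A_\perp^2+\A_\parallel^2)$, and the two states $(\pm,\mp)$ give
$4\A({\perp}{\parallel}\to{\perp}L)^2$. This is Eq.~(\ref{eq:ninety}).
\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
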